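\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\ve{\varepsilon}
\DeclareMathOperator{\bRic}{biRic}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Urysohn $1$-width and bi-Ricci curvature]{Urysohn $1$-width and bi-Ricci curvature in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, a complete simply connected manifold with bounded geometry and uniformly positive bi-Ricci curvature has uniformly bounded Urysohn $1$-width. Its distant points are separated by hypersurfaces which satisfy the optimal area bound of Chu-Lee-Zhu up to an arbitrarily small error. The width estimate was known up to dimension five, and from dimension six on it is false without bounded geometry. The proof uses smooth translating graphs in place of $\mu$-bubbles and needs no generic regularity hypothesis.
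\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+1},g)$ be a complete connected Riemannian manifold with $n\geq2$. If its Ricci curvature is uniformly positive, the Bonnet-Myers theorem bounds its diameter, so that at large scales $M$ looks like a point. Weaker positivity conditions are expected to make $M$ look like a complex of small dimension. This is measured by the {\it Urysohn $k$-width}
$$
\UW_k(M,g):=\inf_f\,\sup_p\,\diam f^{-1}(p),
$$
where $f$ runs over the continuous maps from $M$ to $k$-dimensional simplicial complexes.

For closed three-manifolds with scalar curvature at least one, the $1$-width is bounded; see Gromov-Lawson \cite{GL} and Liokumovich-Maximo \cite{LM}. In higher dimensions scalar curvature can only control the $(n-1)$-width, a conjecture of Gromov whose proof was recently announced in \cite{OpenAI}. To keep the one-dimensional picture one needs a stronger curvature. The natural candidate is the bi-Ricci curvature of Shen-Ye \cite{SY96}, given on orthonormal pairs by
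$$
\bRic(v,w)=\Ric(v,v)+\Ric(w,w)-\Rm(v,w,w,v).
$$
It depends only on the plane spanned by $v$ and $w$, and it is half the scalar curvature in dimension three. We write $\bRic\geq\lambda$ if this bound holds on all planes.

Building on the volume comparison of Antonelli-Xu \cite{AX}, Chu-Lee-Zhu \cite{CLZ} proved that a closed orientable manifold with $\bRic\geq n-1$ and $H_n(M)\neq0$ has homological $n$-systole at most $|\mathbb S^n|$. In high dimensions they assume generic regularity of area minimizers, and Zhu \cite{Zhu} has since extended the volume comparison to singular hypersurfaces. These results bound a stable hypersurface once one has been found, for instance in a homology class. They leave open whether $M$ contains enough small hypersurfaces to look like a graph.

This question was raised by Xu \cite{Xu}. Using the diameter estimate of Shen-Ye \cite{SY96,SY97}, he proved that simply connected manifolds with $\bRic\geq1$ have finite $1$-width when $n+1\leq5$; see also Ma \cite{Ma}. When $n+1\geq6$, he constructed complete metrics on $\mathbb S^{n-1}\times\mathbb R^2$ with $\bRic\geq1$ and infinite $1$-width. So the obstacle in higher dimensions is not merely one of regularity. The positive results in the literature for these dimensions require the Ricci curvature to be nonnegative or almost so. Zhu \cite{Zhu} proves sharp linear volume growth when $\Ric\geq0$. Antonelli \cite{Ant} bounds the width of non-collapsed manifolds with $\Ric\geq-\delta^2$, where $\delta$ is sufficiently small.

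We show that counterexamples can only come from degeneration of the local geometry. We say that $(M,g)$ has {\it $(\Lambda,\iota)$-bounded geometry} if $|\sec|\leq\Lambda$ and $\inj\geq\iota>0$. No smallness of $\Lambda$ is assumed. Our main theorem is the following.

\begin{thm}\label{Thm: main}
Let $(M^{n+1},g)$ be a complete connected manifold with $(\Lambda,\iota)$-bounded geometry, $H_1(M;\mathbb Z_2)=0$ and $\bRic\geq\lambda>0$. Then
$$
\UW_1(M,g)\leq C(n,\lambda,\Lambda,\iota),
$$
and $M$ is quasi-isometric to a tree.
\end{thm}

The necks of this tree obey the optimal area bound.

\begin{thm}\label{Thm: sharp}
In Theorem \ref{Thm: main}, let $\lambda=n-1$. For every $\ve>0$ there is $L=L(n,\Lambda,\iota,\ve)$ with the following property. If $q$ lies on a minimizing geodesic from $x$ to $y$, at distance greater than $2L$ from both ends, then $x$ and $y$ are separated by a compact connected hypersurface $\Sigma\subset B(q,L)$ with
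$$
\Area(\Sigma)\leq|\mathbb S^n|+\ve.
$$
It is smooth outside a closed set of dimension at most $n-7$.
\end{thm}

The cylinder $\mathbb S^n\times\mathbb R$ shows that $|\mathbb S^n|$ cannot be lowered. Both theorems follow from the next one, which has no topological hypothesis and needs positive curvature only outside a ball.

\begin{thm}\label{Thm: enclosure}
There is a constant $D=D(n,\lambda,\Lambda,\iota)$, and for each $R>0$ a constant $R'=R'(n,\lambda,\Lambda,\iota,R)$, with the following property. Let $(M^{n+1},g)$ be complete and connected with $(\Lambda,\iota)$-bounded geometry, and let $\bRic\geq\lambda>0$ outside $B(o,R)$. Then there is a smooth compact domain $\Omega$ with
$$
B(o,R)\subset\Omega\subset B(o,R')
$$
such that every component of $\partial\Omega$ has diameter at most $D$ in $M$.
\end{thm}

The main difficulty lies in the Gauss equation. On a $\mu$-bubble with mean curvature $H$ it produces the quantity
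$$
|A|^2-|Ae|^2+HA(e,e),
$$
where $e$ is a unit tangent vector. Its optimal lower bound is $\frac{5-n}4H^2$, which is of no use when $n\geq5$. Our starting point is that the term $HA(e,e)$ disappears if the hypersurface moves by mean curvature. Indeed, let $w$ solve the heat equation along a mean convex flow and let $e=\nabla w/|\nabla w|$. Then
\begin{align*}
(\partial_t-\Delta)|\nabla w|&\leq\big(|Ae|^2-\Ric(e,e)+\Rm(e,\nu,\nu,e)\big)|\nabla w|,\\
(\partial_t-\Delta)H&=\big(|A|^2+\Ric(\nu,\nu)\big)H.
\end{align*}
Hence $|\nabla w|/H$ decays like $e^{-\lambda t}$ in every dimension. This is a parabolic version of the conformal Ricci curvature of Shen-Ye \cite{SY97}, and it resembles the contraction property of super Ricci flows \cite{MT}. After some time $w$ is almost constant on each component of the flow, while its integral cannot increase. So the components must be small.

To avoid singularities we never use the flow itself. We work with the elliptic regularization of Evans-Spruck \cite{ES} and Ilmanen \cite{Ilm}, whose solutions are smooth graphs, and we add a forcing term to control the regions where the graph is nearly horizontal. The forcing requires a strictly mean convex starting domain. We create one by opening many necks, following the connected sum construction of \cite{SY97}. The preprint \cite{Zhu} is used only in Theorem \ref{Thm: sharp}, and only when $n+1\geq8$. We do not know whether bounded geometry can be weakened to lower bounds on the Ricci curvature and on the volume of unit balls.

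\bigskip

In Section \ref{Sec: convex} we prove a version of Theorem \ref{Thm: enclosure} inside a strictly mean convex domain. In Section \ref{Sec: general} we construct such domains and prove Theorem \ref{Thm: enclosure}. Theorems \ref{Thm: main} and \ref{Thm: sharp} are deduced in Section \ref{Sec: width}. Appendix \ref{Appendix} contains two curvature formulas.

\section{Proof of Theorem \ref{Thm: enclosure} in a mean convex domain}\label{Sec: convex}

\begin{defn}
A bounded open set $E\subsetneq M$ is $\kappa$-mean convex if the following holds for each $x\in E$ and each point $q\in\partial E$ nearest to $x$. Near $q$, the set $E$ is one side of a smooth hypersurface whose outward mean curvature is at least $\kappa$.
\end{defn}

\begin{prop}\label{Prop: key}
Given $n\geq2$ and $\lambda,\Lambda,v,\kappa>0$, there are constants $D$ and $R_0$ with the following property. Let $(M^{n+1},g)$ be complete and connected with $|\sec|\leq\Lambda$, let $E$ be $\kappa$-mean convex, and put $E_0=\{x:B(x,R_0)\subset E\}$. Suppose that
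\begin{itemize}
\item $\Vol B(x,r)\geq vr^{n+1}$ for all $x\in E$ and $r\leq1$;
\item $\bRic\geq\lambda$ on $E\setminus E_0$.
\end{itemize}
Then there is a smooth compact domain $\Omega$ with $E_0\subset\Omega\subset E$ whose boundary components have diameter at most $D$.
\end{prop}

Set $h_0=\min\{1,\kappa/4,\sqrt{\lambda/(16n)}\}$. Fix $a\geq n$ so large that
\begin{equation}\label{Eq: constants}
h_0a\geq96(1+\lambda+n\Lambda)\quad\mbox{and}\quad n\Lambda\eta\leq\frac\lambda4,\quad\mbox{where }\eta:=\frac{h_0}{8a}\leq\frac1{8n}.
\end{equation}
A large parameter $T\geq2$ will be fixed at the end of the section. Until then, $C$ and $C_i$ denote constants which depend only on $n,\lambda,\Lambda,v,\kappa$, and not on $T$.

\subsection{Translating graphs}
Let $N=M\times\mathbb R$, with height function $z$ and connection $\bar\nabla$. Let $\Sigma\subset N$ be the graph of a function $U$. We denote by $\nu$ its upward unit normal, by $A=\bar\nabla\nu$ its second fundamental form, and we put
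$$
\theta=\langle\nu,\partial_z\rangle=(1+|dU|^2)^{-1/2},\qquad H=\tr A=-\Div(\theta\bar\nabla U),\qquad s=z/a.
$$
The symbols $\nabla$ and $\Delta$ refer to the induced metric. We identify functions on $\Sigma$ with functions on the domain of $U$, so that $s=U/a$. Then $|dw|\leq\theta^{-1}|\nabla w|$, where $|dw|$ is measured by $g$. One should think of $s$ as the arrival time of a flow.

Since $\partial_z$ is parallel, we have $|\nabla z|^2=1-\theta^2$ and
\begin{equation}\label{Eq: graph}
\nabla^2z=-\theta A,\qquad\Delta\theta=\langle\nabla H,\nabla z\rangle-\big(|A|^2+\Ric_N(\nu,\nu)\big)\theta.
\end{equation}
Define
$$
\mathcal L=\Delta-a\langle\nabla z,\nabla\,\cdot\,\rangle.
$$
If $H=a\theta+\mathcal H$ for a function $\mathcal H$ on $N$, then for any function $\phi$ on $M$ we obtain
\begin{equation}\label{Eq: L}
\begin{split}
\mathcal L\theta&=\langle\nabla\mathcal H,\nabla z\rangle-\big(|A|^2+\Ric_N(\nu,\nu)\big)\theta,\\
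\mathcal Ls&=-1-\mathcal H\theta/a,\\
\mathcal L\phi&=\tr_\Sigma\bar\nabla^2\phi-\mathcal H\langle\bar\nabla\phi,\nu\rangle.
\end{split}
\end{equation}

\begin{lma}\label{Lem: existence}
Let $\delta=h_0/(8T)$. There are a smooth function $U$ on $E$ and an affine function $h$ of slope $-\delta$, with $h_0\leq h\leq2h_0$ on $[-4,3T]$, such that:
\begin{enumerate}
\item $-4\leq s\leq CT$, the set $\{s\geq-2\}$ is compact, and $0$, $T$, $2T$ are regular values of $s$;
\item on $\{s\geq-2\}$, and at every $x$ with $B(x,1)\subset E$, we have
\begin{equation}\label{Eq: translator}
H=a\theta+h(s).
\end{equation}
\end{enumerate}
\end{lma}

\begin{proof}
Embed a neighborhood of $\overline E$ isometrically in a closed manifold $\hat M^{n+1}$, for instance by doubling a larger smooth domain. Let $h(s)=\frac32h_0-\delta s$, so that $h_0\leq h\leq2h_0$ on $[-4T,4T]$. Given a smooth function $\chi\geq0$ on $\hat M$, consider
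\begin{equation}\label{Eq: global}
H=a\theta+h(s)-\chi\cdot(s+4)\quad\mbox{on }\hat M.
\end{equation}

We first solve \eqref{Eq: global}. At a minimum of $U$ we have $H\leq0$ and $\theta=1$, which forces $s>-4$. At a maximum we have $H\geq0$, so $h(s)\geq-a$. Hence
$$
-4<s\leq S:=(a+2h_0)/\delta.
$$
The function $\mathcal H=h(s)-\chi\cdot(s+4)$ satisfies $\partial_z\mathcal H\leq-\delta/a$. At a minimum of $\theta$, the first formula in \eqref{Eq: L} therefore gives
$$
\frac\delta a(1-\theta^2)\leq\big(\sup|\Ric_{\hat M}|+(S+4)\sup|d\chi|\big)\theta.
$$
This is a gradient bound, and higher estimates follow from the theory of quasilinear equations in divergence form \cite[Chapters 6 and 13]{GT}. The linearized operator is invertible by the maximum principle, because $\partial_z\mathcal H<0$. For $\chi=0$ there is a constant solution. So the continuity method along $t\chi$, $0\leq t\leq1$, gives a smooth solution.

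Next we choose $\chi$. Let $d=\dist(\cdot,M\setminus E)$ on $E$ and $d=0$ elsewhere, and let $d_0=h_0/(2n\Lambda)$. Since $\kappa\geq4h_0$, at each point with $0<d\leq d_0$ there is a smooth upper support function $\tilde d$ of $d$ with
$$
|\bar\nabla\tilde d|=1\quad\mbox{and}\quad\Delta_g\tilde d\leq-3h_0.
$$
Indeed, bend $\partial E$ slightly outward around a nearest point to avoid focal points, take the distance to the bent hypersurface, and apply the Riccati equation.

Choose $K$ so large that
$$
\frac{3h_0K-a}{\sqrt{1+K^2}}>2h_0\quad\mbox{and}\quad\frac{Kd_0}2\geq a(S+3).
$$
Then choose $\sigma>0$ with $4\sigma\leq\min\{1,d_0,a/K\}$. Let $\psi\geq-a/2$ be a smooth nondecreasing function which is constant on $(-\infty,\sigma/2]$ and equals $K(t-2\sigma)$ for $t\geq\sigma$. Take $\chi$ with
$$
\chi=0\mbox{ on }\{d\geq2\sigma\},\qquad\chi>2(a+2h_0+\max|\psi''|)\mbox{ on }\{d\leq\sigma\}.
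$$

We claim that $U\leq-3a+\psi(d)$. Otherwise $U+3a-\psi(d)$ has a positive maximum at a point $x$. There $d<d_0$ by the choice of $K$, and $s>-7/2$. Comparing with the graph of $\psi(\tilde d)$, or with a horizontal graph if $d(x)=0$, we find that at $x$
$$
\theta=\frac1{\sqrt{1+\psi'^2}}\quad\mbox{and}\quad H\geq\frac{3h_0\psi'}{\sqrt{1+\psi'^2}}-|\psi''|.
$$
On the other hand, \eqref{Eq: global} gives $H\leq a\theta+2h_0-\chi/2$. This contradicts the choice of $K$ if $d(x)\geq\sigma$, and the choice of $\chi$ if $d(x)<\sigma$.

It follows that $s\leq-3$ on $\{d\leq2\sigma\}$, a set which contains the support of $\chi$. Finally, we restrict $U$ to $E$, add to $s$ a constant in $(0,1)$, and translate $h$ accordingly. By Sard's theorem the constant can be chosen so that $0$, $T$ and $2T$ are regular values.
\end{proof}

For $y\in M$ put $\rho_y=\sqrt{1+\dist(y,\cdot)^2}$. By Hessian comparison, $\rho_y$ has at every point a smooth upper support function $\tilde\rho$ with $|\bar\nabla\tilde\rho|\leq1$ and $\bar\nabla^2\tilde\rho\leq C_1g$, where $C_1\geq1$. Set
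$$
c_1=\frac1{2(n+1)C_1}\quad\mbox{and}\quad R_0=\frac{2T+6}{c_1}+2.
$$

\begin{lma}\label{Lem: speed}
The function $s$ has the following properties.
\begin{enumerate}
\item On $\{s\geq-1\}$ we have $|ds|\leq\theta^{-1}\leq C_2T^2$.
\item The function $s+c_1\rho_y$ has no local minimum at a point where $s\leq3T$ and \eqref{Eq: translator} holds.
\item On $E_0$ we have $s>2T$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Let $\zeta=s+2$, and consider a positive maximum of $\zeta/\theta$ on $\{s\geq-2\}$. There $\mathcal L\theta/\theta\geq\mathcal L\zeta/\zeta\geq-2/\zeta$, since $h\leq2h_0\leq a$. By \eqref{Eq: L},
$$
\frac\delta a(1-\theta^2)\leq\Big(n\Lambda+\frac2\zeta\Big)\theta.
$$
So either $\theta\geq1/2$ or $\zeta/\theta\leq\frac{4a}{3\delta}(n\Lambda\zeta+2)$. As $\zeta\leq CT$, in both cases $\zeta/\theta\leq CT^2$.

(2) At such a minimum $\bar\nabla^2U\geq-ac_1C_1g$. Hence
$$
H=-\theta\,(g^{ij}-\theta^2U^iU^j)U_{ij}\leq(n+1)ac_1C_1\theta=a\theta/2,
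$$
whereas \eqref{Eq: translator} gives $H>a\theta$.

(3) Suppose that $x\in E_0$ and $s(x)\leq2T$. Equation \eqref{Eq: translator} holds on the closure of $B(x,R_0-1)$. The function $s+c_1\rho_x$ is at most $2T+1$ at $x$ and at least $2T+2$ on the boundary of this ball. This contradicts (2).
\end{proof}

In particular, $G=\{0\leq s\leq2T\}$ is a smooth compact domain on which $\bRic\geq\lambda$ and $h_0\leq h\leq2h_0$.

\subsection{Gradient estimate}
The next lemma is the only place in this section where positivity of the bi-Ricci curvature is used.

\begin{lma}\label{Lem: gradient}
Let $\mu=\min\{1,\lambda/50\}$. If $w$ is smooth on $G$ with $\mathcal Lw=0$ and $0\leq w\leq1$, then for every $\tau\geq2/\mu$ we have
$$
|dw|\leq CT^4e^{-\mu\tau}\quad\mbox{on }\{\tau\leq s\leq2T-\tau\}.
$$
\end{lma}

\begin{proof}
Put $p=|\nabla w|$, $\beta=1-\eta$, $\ve=\eta/32$ and
$$
\zeta(s)=\frac{\cosh\mu T}{\cosh\mu(s-T)}-1,\qquad\psi=\log\zeta,\qquad\Psi=\psi(s)+\ve w^2.
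$$
The function $p\,\theta^{-\beta}e^\Psi$ extends continuously by zero to $\partial G$. We may assume that its maximum is positive, and we compute at a maximum point. Choose an orthonormal frame $e_1,\dots,e_{n+1}$ of $T\Sigma$ with $e_1=e=\nabla w/p$. Write $e_z=\langle e,\nabla z\rangle$ and $Z=\nabla\log\theta$. Then
\begin{equation}\label{Eq: first order}
\nabla\log p=\beta Z-\nabla\Psi.
\end{equation}

The Bochner formula for $\mathcal L$ involves the tensor $\Ric_\Sigma+a\nabla^2z$. The Gauss equation and \eqref{Eq: graph} give
$$
(\Ric_\Sigma+a\nabla^2z)(e,e)=\Ric_N(e,e)-\Rm_N(e,\nu,\nu,e)+(H-a\theta)A_{11}-|Ae|^2.
$$
Here $H-a\theta=h$, which is the cancellation described in the introduction. Since $\Delta w=ae_zp$, we also have
$$
|\nabla^2w|^2-|\nabla p|^2\geq\sum_{j\geq2}w_{jj}^2\geq\frac1n(\Delta w-w_{11})^2=\frac{p^2}n(ae_z-\partial_e\log p)^2.
$$
Moreover, \eqref{Eq: L} and $h'<0$ yield
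$$
-\mathcal L\log\theta\geq|Z|^2+|A|^2+\Ric_N(\nu,\nu).
$$
Combining these formulas, we obtain
\begin{equation}\label{Eq: second order}
0\geq\mathcal L(\log p-\beta\log\theta+\Psi)\geq\mathrm I+\mathrm{II}+\mathrm{III}+\mathcal L\Psi,
\end{equation}
where
\begin{align*}
\mathrm I&=\beta|Z|^2-|\nabla\log p|^2+\tfrac1n(ae_z-\partial_e\log p)^2,\\
\mathrm{II}&=\beta|A|^2-|Ae|^2+hA_{11},\\
\mathrm{III}&=\bRic_N(\nu,e)-\eta\Ric_N(\nu,\nu).
\end{align*}

We estimate the three terms in turn. By \eqref{Eq: first order} and $\frac12\leq\beta<1$,
$$
\beta|Z|^2-|\nabla\log p|^2=\beta\eta|Z|^2+2\beta\langle Z,\nabla\Psi\rangle-|\nabla\Psi|^2\geq\frac\eta4|Z|^2-\frac3\eta|\nabla\Psi|^2
$$
and
$$
a^2e_z^2\leq3(ae_z-\partial_e\log p)^2+3|Z|^2+3|\nabla\Psi|^2.
$$
Multiplying the second inequality by $\eta/12$ and using $\eta/4\leq1/n$, we get
$$
\mathrm I\geq\frac{h_0a}{96}e_z^2-\frac4\eta|\nabla\Psi|^2.
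$$

Next let $b=H-A_{11}$. We have $|A|^2\geq A_{11}^2+2\sum_{j\geq2}A_{1j}^2+b^2/n$ and $A_{11}^2\leq2H^2+2b^2$. Since $\beta/n-2\eta\geq1/(4n)$, it follows that
$$
\mathrm{II}\geq hH-2\eta H^2+\frac{b^2}{4n}-hb\geq hH-2\eta H^2-nh^2.
$$
Now $a\theta\leq H\leq2a$, so $2\eta H^2\leq h_0H/2$. Therefore
$$
\mathrm{II}\geq\frac{h_0a}2\theta^2-4nh_0^2\geq\frac{h_0a}2\theta^2-\frac\lambda4.
$$

Finally, Lemma \ref{Lem: product} and \eqref{Eq: constants} give
$$
\mathrm{III}\geq\frac{3\lambda}4-(\lambda+n\Lambda)(\theta^2+e_z^2).
$$
By \eqref{Eq: constants}, the terms in $\theta^2$ and $e_z^2$ have a nonnegative sum. So \eqref{Eq: second order} becomes
$$
\frac\lambda2+\mathcal L\Psi\leq\frac4\eta|\nabla\Psi|^2.
$$

Since $|\mathcal Ls|\leq2$ and $|\nabla s|\leq1/a$, we have
$$
\mathcal L\Psi\geq2\ve p^2-2|\psi'|-|\psi''|,\qquad\frac4\eta|\nabla\Psi|^2\leq\frac4\eta\Big(\frac{2\psi'^2}{a^2}+8\ve^2p^2\Big)\leq\psi'^2+\ve p^2.
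$$
Also $|\zeta'|\leq\mu(1+\zeta)$ and $|\zeta''|\leq\mu^2(1+\zeta)$. Hence
$$
\frac\lambda2+\ve p^2\leq2|\psi'|+|\psi''|+\psi'^2\leq5\mu\Big(1+\frac1\zeta\Big)^2.
$$
As $20\mu<\lambda/2$, this forces $\zeta<1$, and then $\ve p^2\zeta^2\leq20$ at the maximum point. By Lemma \ref{Lem: speed}(1) we conclude that $p\zeta\leq CT^2$, and so $\zeta|dw|\leq CT^4$, everywhere on $G$. It remains to note that $\zeta\geq e^{\mu\tau}/4$ when $\tau\leq s\leq2T-\tau$.
\end{proof}

\subsection{Diameter estimate}
We first construct a solution of $\mathcal Lw=0$ whose integral is subexponential in $T$.

\begin{lma}\label{Lem: mass}
Let $T\geq C$, and let $y\in G$ satisfy $s(y)\leq\sqrt T+2$. Then there is a smooth function $w$ on $G$ with $\mathcal Lw=0$ and $0\leq w\leq1$ such that
$$
w(y)\geq\frac78\quad\mbox{and}\quad\int_Gw\,\mathrm d\!\Vol_g\leq e^{C\sqrt T}.
$$
\end{lma}

\begin{proof}
Let $C_3=(n+1)C_1+3$ and $\ell=32C_3\sqrt T$. Take a smooth function $F:M\to[0,1]$ with $|dF|\leq2$ which equals $1$ on $B(y,\ell)$ and vanishes outside $B(y,\ell+1)$. Every component of $G$ has non-empty boundary, so we can solve
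$$
\mathcal Lw=0\mbox{ on }G,\qquad w=F\mbox{ on }\{s=0\},\qquad w=0\mbox{ on }\{s=2T\}.
$$
The maximum principle gives $0\leq w\leq1$.

By \eqref{Eq: L}, the function $\Phi=\rho_y+C_3s$ satisfies $\mathcal L\Phi\leq-1$ in the sense of upper support functions. So $w+\Phi/\ell$ attains its minimum on $\partial G$, where it is at least $1$ if $T$ is large. Since $\Phi(y)\leq4C_3\sqrt T$, we get $w(y)\geq7/8$.

For the integral, let $\xi=1-e^{-az}$. By \eqref{Eq: graph},
$$
\Div_\Sigma(\xi\nabla w-aw\nabla z)=\xi\mathcal Lw-aw\Delta z=a\theta Hw.
$$
The outward flux of this vector field is nonpositive on $\{s=2T\}$, because $w\geq0$ vanishes there. It equals $aF|\nabla z|$ on $\{s=0\}$. As $\theta\,\mathrm d\!\Vol_\Sigma=\mathrm d\!\Vol_g$, $H\geq h_0$ on $G$, and $|\nabla z|=\theta|dU|$, we obtain
$$
h_0\int_Gw\,\mathrm d\!\Vol_g\leq\int_{\{s=0\}}F\theta|dU|\,\mathrm d\sigma=\int_{\{s\geq0\}}\big(FH-\theta\langle dF,dU\rangle\big)\,\mathrm d\!\Vol_g.
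$$
The last step is the divergence theorem in $M$. Since $H\leq2a$ on $\{s\geq0\}$, the right-hand side is at most $(2a+2)\Vol B(y,\ell+1)$. Volume comparison completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: key}]
Let $\Omega=\{s\geq T\}$. By Lemmas \ref{Lem: existence} and \ref{Lem: speed}, it is a smooth compact domain with $E_0\subset\Omega\subset E$. Let $S$ be a component of $\partial\Omega$ and let $x\in S$.

Put $r=1/(C_2T^2)$. By Lemma \ref{Lem: speed}(1), if $s(q)\geq0$ then $B(q,r)\subset E$ and $|s-s(q)|<1$ on this ball. So Lemma \ref{Lem: gradient} has the following consequence for any $w$ as in that lemma and any $\tau\geq2/\mu$. If a compact set $Y\subset\{\tau+1\leq s\leq2T-\tau-1\}$ is covered by $m$ balls of radius $r$ centered in $Y$, then the Lebesgue measure of $w(Y)$ satisfies
\begin{equation}\label{Eq: image}
|w(Y)|\leq CmT^4e^{-\mu\tau}.
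\end{equation}

We first connect $x$ to a point of much smaller height. Set $x_0=x$. Given $x_j$ with $s(x_j)\geq1$, let $O_j$ be the component containing $x_j$ of
$$
\{|s-s(x_j)|<c_1\}\cap B(x_j,3).
$$
We claim that $\overline{O_j}$ contains a point $x_{j+1}$ with $s(x_{j+1})=s(x_j)-c_1$. Otherwise each point of $\partial O_j$ has $s=s(x_j)+c_1$ or lies at distance $3$ from $x_j$. In both cases $s+c_1\rho_{x_j}$ is larger there than at $x_j$. This contradicts Lemma \ref{Lem: speed}(2).

After at most $T/c_1$ steps we reach a point $y$ with $\sqrt T+1\leq s(y)\leq\sqrt T+2$. The union $\Gamma$ of the sets $\overline{O_j}$ is connected, contains $x$ and $y$, and lies in $\{\sqrt T+1\leq s\leq T+1\}$. By the Bishop-Gromov inequality it is covered by at most $CT^{2n+3}$ balls of radius $r$ centered in $\Gamma$.

Let $w$ be the function given by Lemma \ref{Lem: mass} for this point $y$. The set $w(\Gamma)$ is an interval. By \eqref{Eq: image} its length is at most $CT^{2n+7}e^{-\mu\sqrt T}$, which is less than $1/8$ for large $T$. Hence
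$$
w(x)\geq3/4.
$$

Now let $S'=S\cap\{w\geq1/2\}$, and let $q_1,\dots,q_m$ be a maximal $r$-separated subset of $S'$. The balls $B(q_i,r/2)$ are disjoint and lie in $G$. By Lemma \ref{Lem: gradient} we have $w\geq1/4$ on them for large $T$. So
$$
\frac14\,mv(r/2)^{n+1}\leq\int_Gw\,\mathrm d\!\Vol_g,\quad\mbox{which gives}\quad m\leq e^{C\sqrt T}.
$$
Applying \eqref{Eq: image} with $\tau=T-1$, we find
$$
|w(S')|\leq CT^4e^{C\sqrt T-\mu(T-1)}<1/4
$$
for large $T$. If $S'\neq S$, then $w(S')$ contains $[1/2,3/4]$ because $S$ is connected. This is impossible, so $S=S'$. Thus $S$ is a connected set covered by $m$ balls of radius $r$, and $\diam S\leq2rm$.

Every lower bound imposed on $T$ depends only on $n,\lambda,\Lambda,v,\kappa$. Fixing such a $T$ determines $D$ and $R_0$.
\end{proof}

\section{Proof of Theorem \ref{Thm: enclosure} in general}\label{Sec: general}

In this section, constants depend only on $n,\lambda,\Lambda,\iota$ unless stated otherwise. A large ball in $M$ need not lie in any bounded strictly mean convex domain. We therefore change the metric outside the ball first.

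\subsection{Opening necks}
Fix $R_1\geq R$, and let $\mathcal P$ be a maximal $1$-separated subset of $M\setminus B(o,R_1+1)$. If $\mathcal P$ is empty we can take $\Omega=M$ in Theorem \ref{Thm: enclosure}, so we assume that it is not. For $t>0$ write
$$
M_t=M\setminus\bigcup_{p\in\mathcal P}B(p,t).
$$

\begin{lma}\label{Lem: necks}
There are positive constants $r_1<1/4$, $\lambda'$, $\Lambda'$, $\kappa_1$, independent of $R$ and $R_1$, and a complete metric $g'\geq g$ on $M\setminus\mathcal P$ such that:
\begin{enumerate}
\item $g'=g$ on $M_{1/4}$, and $|\sec_{g'}|\leq\Lambda'$ everywhere;
\item $g'\leq Cg$ on $M_{r_1/2}$, and $\bRic_{g'}\geq\lambda'$ on $M_{r_1/2}\setminus B(o,R)$;
\item for $p\in\mathcal P$ and $r_1/2\leq t\leq r_1$, the sphere $\partial B(p,t)$ has $g'$-mean curvature at least $\kappa_1$ with respect to the normal pointing toward $p$.
\end{enumerate}
\end{lma}

\begin{proof}
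Let $r_0<\min\{1/4,\iota\}$ be a small constant. Choose a smooth nonincreasing function $\alpha$ on $(0,\infty)$ and a number $r_1\in(0,r_0)$ such that $\alpha=0$ on $[r_0,\infty)$, $\alpha=3/2$ on $(0,r_1]$, and
$$
-r\alpha'(r)\leq\frac\alpha8+\frac{\lambda r^2}{4n}.
$$
This is possible: as $r$ decreases, the second term allows $\alpha$ to become positive, and the first then allows it to grow like a small negative power of $r$ until it levels off at $3/2$.

On each $B(p,r_0)\setminus\{p\}$ put $r=\dist(p,\cdot)$ and
$$
g'=e^{-2f}g,\qquad f(r)=-\int_r^\infty\frac{\alpha(t)}t\,\mathrm dt\leq0.
$$
For $r\leq r_1$ the factor $e^{2f}$ is a fixed multiple of $r^3$. So $g'$ is complete, and \eqref{Eq: sectional} gives $|\sec_{g'}|\leq e^{2f}(\Lambda+Cr^{-2})\leq\Lambda'$. Since $2-\alpha\geq1/2$, Lemma \ref{Lem: conformal} yields
$$
e^{-2f}\bRic_{g'}\geq\lambda+\frac{n\alpha'}r+\frac{(n-1)\alpha}{2r^2}-C\alpha\geq\frac{3\lambda}4+\Big(\frac1{4r^2}-C\Big)\alpha\geq\frac{3\lambda}4
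$$
if $r_0$ is small, where $C$ depends only on $n$ and $\Lambda$. This proves (1) and (2). The mean curvature in (3) is
$$
e^f\Big(\frac{n\alpha}r-\Delta_gr\Big)=e^f\Big(\frac n{2r}+O(r)\Big),
$$
which has a positive lower bound on $[r_1/2,r_1]$.
\end{proof}

\subsection{Mean convex domains}

\begin{lma}\label{Lem: hull}
There are constants $\kappa>0$, independent of $R_1$, and $R'$, depending also on $R_1$, and there is a $\kappa$-mean convex set $E$ in $(M\setminus\mathcal P,g')$ with
$$
B(o,R_1)\subset E\subset M_{r_1}\cap B(o,R').
$$
\end{lma}

\begin{proof}
Perimeters $P$ and volumes are taken in the metric $g'$, while balls are those of $g$. The two metrics are uniformly equivalent on $M_{r_1/2}$.

Let $E\subset M_{r_1/2}$ be a bounded set of finite perimeter. For $p\in\mathcal P$, its characteristic function vanishes on $B(p,r_1/2)$. So the local Poincar\'e inequality \cite{Buser} gives $\Vol(E\cap B(p,1))\leq CP(E;B(p,1))$. The balls $B(p,1)$ cover $M\setminus B(o,R_1+1)$ with bounded multiplicity, and hence
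\begin{equation}\label{Eq: isoperimetric}
\Vol\big(E\setminus B(o,R_1+1)\big)\leq C_4P(E).
\end{equation}
Put $\kappa=\frac12\min\{\kappa_1,C_4^{-1}\}$.

Let $r_0$ be as in the proof of Lemma \ref{Lem: necks}. On any ball $B(x,r_0)$ of $(M,g)$, the vector field $\bar\nabla\dist(x,\cdot)^2/(2r_0)$ has length at most $1$, is the unit normal along the boundary, and has divergence at most a constant $C_5$. Choose a smooth function $\phi$ with $\kappa\leq\phi\leq C$ such that $\phi>C_5$ on $B(o,R_1+1/4)$ and $\phi=\kappa$ outside $B(o,R_1+3/4)$. For a large number $\bar R$, let $E$ minimize
$$
\mathcal A(E)=P(E)-\int_E\phi
$$
among subsets of $M_{r_1/2}\cap\overline{B(o,\bar R)}$.

For $x\in B(o,R_1)$ and $B=B(x,r_0)$, the divergence theorem for the above field gives
$$
P(E\cup B)-P(E)\leq C_5\Vol(B\setminus E).
$$
So $E$ contains $B(o,R_1)$ up to a null set. In the same way, the unit normals of the spheres in Lemma \ref{Lem: necks}(3) give
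$$
P(E)-P(E\cap M_{r_1})\geq2\kappa\Vol(E\setminus M_{r_1}).
$$
So $E\subset M_{r_1}$ up to a null set.

Since $\mathcal A(E)\leq\mathcal A(\emptyset)=0$, inequality \eqref{Eq: isoperimetric} shows that $P(E)\leq\frac12P(E)+C(R_1)$. Hence $\Vol(E)\leq C(R_1)$, independently of $\bar R$. Removing a small ball from $E$ is always admissible. Thus the usual density estimate \cite[Theorem 21.11]{Maggi} gives $\Vol(E\cap B(x,1))\geq c>0$ for every $x$ in the support of $E$. Consequently there is a constant $R'$, independent of $\bar R$, such that the support of $E$ misses a sphere $\partial B(o,t)$ with $R_1+2\leq t\leq R'$.

Take $\bar R=R'+1$, and replace $E$ by the open representative of $E\cap B(o,t)$. Near its boundary this set minimizes $\mathcal A$ without constraint. If $q\in\partial E$ is nearest to a point of $E$, then the tangent cones of $\partial E$ at $q$ are area-minimizing and lie in a half-space, so they are hyperplanes. Therefore $\partial E$ is smooth near $q$, with mean curvature $\phi\geq\kappa$; see \cite[\S\S36--37]{Simon} and \cite[Part III]{Maggi}.
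\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: enclosure}]
By Lemma \ref{Lem: necks}(2) and the bounded geometry of $g$, there is $v>0$ such that every $g'$-ball of radius $r\leq1$ centered in $M_{r_1}$ has volume at least $vr^{n+1}$. The constants $\lambda',\Lambda',v,\kappa$ do not depend on $R$ or $R_1$. Let $D$ and $R_0$ be the corresponding constants of Proposition \ref{Prop: key}, and take $R_1=R+R_0$.

Apply Proposition \ref{Prop: key} to $(M\setminus\mathcal P,g')$ and the set $E$ of Lemma \ref{Lem: hull}. Since $g'\geq g$, we have $B(o,R)\subset E_0$, and so $\bRic_{g'}\geq\lambda'$ on $E\setminus E_0$. We obtain a smooth compact domain $\Omega$ with
$$
B(o,R)\subset\Omega\subset E\subset B(o,R').
$$
Its boundary components have diameter at most $D$ for $g'$, and hence also for $g$.
\end{proof}

\section{Proofs of Theorems \ref{Thm: main} and \ref{Thm: sharp}}\label{Sec: width}

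We now assume that $H_1(M;\mathbb Z_2)=0$ and that $\bRic\geq\lambda$ everywhere. By the Mayer-Vietoris sequence, if a finite disjoint union of closed sets separates two points of $M$, then one of these sets already separates them. Let $R'$ be the constant of Theorem \ref{Thm: enclosure} for $R=D+1$.

\subsection{Width estimate}

\begin{lma}\label{Lem: bottleneck}
Let $q$ lie on a minimizing geodesic $\gamma$ from $x$ to $y$, with $\dist(q,y)\geq R'$. Then a closed connected hypersurface $S\subset B(q,R')$ separates $x$ from $y$. Consequently, every path from $x$ to $y$ passes within distance $R'$ of every point of $\gamma$.
\end{lma}

\begin{proof}
Apply Theorem \ref{Thm: enclosure} with $o=q$. Some component $S$ of $\partial\Omega$ separates $q$ from $y$. It meets the part of $\gamma$ between $q$ and $y$ at distance at least $D+1$ from $q$. Since $\diam S\leq D$ and $\gamma$ is minimizing, $S$ misses the part of $\gamma$ between $x$ and $q$. So $S$ separates $x$ from $y$. The last assertion follows, since it is trivial for points of $\gamma$ within distance $R'$ of $y$.
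\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Fix $o\in M$, and for integers $k\geq0$ let
$$
V_k=\{k-1<\dist(o,\cdot)<k+1\}.
$$
The components of these sets form an open cover of multiplicity at most two. A partition of unity maps $M$ to its nerve, which is a graph, and each fiber lies in one member of the cover. So it suffices to bound the diameters of these components.

If $k\leq R'+3$, then $\diam V_k\leq2R'+8$. Otherwise let $x$ and $y$ lie in the same component of $V_k$. Let $q$ be the point at distance $k-R'-2$ from $o$ on a minimizing geodesic from $o$ to $x$. Follow a minimizing geodesic from $o$ to $y$, and then a path in $V_k$ from $y$ to $x$. By Lemma \ref{Lem: bottleneck} this path contains a point $q'$ with $\dist(q,q')\leq R'$, and $q'$ must lie on the geodesic. Hence
$$
\dist(x,y)\leq\dist(x,q)+R'+\dist(q',y)\leq(R'+3)+R'+(2R'+3).
$$
This proves the width estimate. Lemma \ref{Lem: bottleneck} is also the bottleneck property of Manning, which characterizes the geodesic spaces that are quasi-isometric to trees \cite[Theorem 4.6]{Manning}.
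\end{proof}

\subsection{Optimal area bound}
We use the following volume comparison, in which $\lambda_\Ric$ denotes the least eigenvalue of the Ricci tensor of $\Sigma$.

\begin{thm}[\cite{AX,Zhu}]\label{Thm: comparison}
Let $\Sigma^n$ be a compact component of the boundary of a set which locally minimizes $P(E)-\int_Eh$, where $h$ is smooth. Suppose that, for some $k>0$,
$$
\int_\Sigma|\nabla\varphi|^2+\lambda_\Ric\varphi^2\geq(n-1)k\int_\Sigma\varphi^2
$$
for all smooth $\varphi$ compactly supported in the regular part of $\Sigma$. Then $\Area(\Sigma)\leq k^{-n/2}|\mathbb S^n|$.
\end{thm}

For $n=2$ this is the Gauss-Bonnet formula, and for $3\leq n\leq6$ it follows from \cite[Theorem 1]{AX}. For $n\geq7$ it follows from \cite[Theorem 3.1]{Zhu} and the appendix of that paper; the Gauss equation provides the upper bound on $\lambda_\Ric$ required there.

\begin{proof}[Proof of Theorem \ref{Thm: sharp}]
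Let $S\subset B(q,R')$ be given by Lemma \ref{Lem: bottleneck}. By the coarea formula there is $t\in[R',R'+1]$ such that $B(q,t)$ has perimeter at most $C$. Let $E_*$ be the union of $B(q,t)$ and the component of $M\setminus S$ containing $x$. Then $\partial E_*\subset\partial B(q,t)$ and $P(E_*)\leq C$.

Take a smooth function $\chi:M\to[0,1]$ with $|d\chi|\leq1$ which vanishes on $B(q,R'+2)$ and equals $1$ outside $B(q,R'+4)$. For small $\ve'>0$, let $h=\ve'\chi$ on $E_*$ and $h=-\ve'\chi$ elsewhere. This function is smooth. The direct method gives a minimizer $E$ of
$$
P(E)+\int_{E\triangle E_*}|h|.
$$
It locally minimizes $P(E)-\int_Eh$, and $\Vol(E\triangle E_*)\leq C/\ve'$.

As in Lemma \ref{Lem: hull}, the density estimates show that the support of $E\triangle E_*$ misses a sphere $\partial B(q,t')$ with $R'+5\leq t'<L$, where $L=L(n,\Lambda,\iota,\ve')$. By minimality $E=E_*$ outside this sphere. So $\partial E\subset B(q,L)$, and $\partial E$ separates $x$ from $y$. It has finitely many components, again by the density estimates, and one of them, say $\Sigma$, separates $x$ from $y$.

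The singular set of $\Sigma$ has dimension at most $n-7$. On the regular part we have $H=h$ and
$$
\int_\Sigma|\nabla\varphi|^2\geq\int_\Sigma\big(\Ric(\nu,\nu)+|A|^2+\partial_\nu h\big)\varphi^2.
$$
For any unit tangent vector $e$, the Gauss equation gives
\begin{align*}
\Ric(\nu,\nu)+|A|^2+\Ric_\Sigma(e,e)&=\bRic(\nu,e)+|A|^2-|Ae|^2+hA(e,e)\\
&\geq n-1+\frac{(h-A(e,e))^2}{n-1}+hA(e,e)\\
&\geq n-1-nh^2.
\end{align*}
So Theorem \ref{Thm: comparison} applies with $(n-1)k=n-1-\ve'-n\ve'^2$. Choosing $\ve'$ small in terms of $n$ and $\ve$ completes the proof.
\end{proof}

\appendix

\section{Curvature of products and conformal deformations}\label{Appendix}

\begin{lma}\label{Lem: product}
Suppose that $\bRic\geq\lambda>0$ and $|\sec|\leq\Lambda$ at a point of $M^{n+1}$. For an orthonormal pair $(\nu,e)$ of $N=M\times\mathbb R$ over this point, we have
$$
\bRic_N(\nu,e)\geq\lambda-(\lambda+n\Lambda)\big(\langle\nu,\partial_z\rangle^2+\langle e,\partial_z\rangle^2\big).
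$$
\end{lma}

\begin{proof}
The plane spanned by $\nu$ and $e$ has an orthonormal basis of the form $v$, $\cos\omega\,w+\sin\omega\,\partial_z$, where $(v,w)$ is an orthonormal pair tangent to $M$. Here $\sin^2\omega=\langle\nu,\partial_z\rangle^2+\langle e,\partial_z\rangle^2$, and
$$
\bRic_N(\nu,e)=\cos^2\omega\,\bRic(v,w)+\sin^2\omega\,\Ric(v,v).\qedhere
$$
\end{proof}

Let $g'=e^{-2f}g$, and let $(v',w')$ be the $g'$-normalization of a $g$-orthonormal pair $(v,w)$. Recall that
\begin{equation}\label{Eq: sectional}
e^{-2f}\sec_{g'}(v',w')=\sec_g(v,w)+f_{vv}+f_{ww}+f_v^2+f_w^2-|df|^2,
\end{equation}
where subscripts denote covariant derivatives for $g$.

\begin{lma}\label{Lem: conformal}
Let $(M^{n+1},g)$ have $(\Lambda,\iota)$-bounded geometry, and let $r=\dist(p,\cdot)$. Suppose that $f=f(r)$ and $rf'=\alpha\geq0$, and put $c=r_v^2+r_w^2\in[0,1]$. Then for $r$ small in terms of $\Lambda$ and $\iota$,
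\begin{align*}
e^{-2f}\bRic_{g'}(v',w')={}&\bRic_g(v,w)+\big(2+(n-2)c\big)\frac{\alpha'}r\\
&+\big(2n-3-(n-2)c\big)\frac{\alpha(2-\alpha)}{r^2}+O(\alpha),
\end{align*}
where the implied constant depends only on $n$ and $\Lambda$.
\end{lma}

\begin{proof}
Summing \eqref{Eq: sectional} as in \cite[Appendix A]{CLZ} shows that the left-hand side equals
$$
\bRic_g(v,w)+2\Delta_gf+(n-2)(f_{vv}+f_{ww}+f_v^2+f_w^2)-(2n-3)|df|^2.
$$
By Hessian comparison,
$$
\bar\nabla^2f=\Big(\frac{\alpha'}r-\frac\alpha{r^2}\Big)dr^2+\frac\alpha{r^2}(g-dr^2)+O(\alpha).
$$
Substituting this and $df=(\alpha/r)\,dr$ gives the formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ant} G. Antonelli, {\it Universal volume growth bounds from positive intermediate curvature}, arXiv:2608.14507.

\bibitem{AX} G. Antonelli and K. Xu, {\it New spectral Bishop-Gromov and Bonnet-Myers theorems and applications to isoperimetry}, arXiv:2405.08918.

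\bibitem{Buser} P. Buser, {\it A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 15} (1982), 213--230.

\bibitem{CLZ} J. Chu, M.-C. Lee and J. Zhu, {\it Homological $n$-systole in $(n+1)$-manifolds and bi-Ricci curvature}, arXiv:2410.20785.

\bibitem{ES} L. C. Evans and J. Spruck, {\it Motion of level sets by mean curvature. I}, J. Differential Geom. {\bf 33} (1991), 635--681.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GL} M. Gromov and H. B. Lawson, {\it Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES {\bf 58} (1983), 83--196.

\bibitem{Ilm} T. Ilmanen, {\it Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. {\bf 108} (1994), no. 520.

\bibitem{LM} Y. Liokumovich and D. Maximo, {\it Waist inequality for $3$-manifolds with positive scalar curvature}, in Perspectives in scalar curvature, Vol. 2, World Scientific, 2023.

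\bibitem{Ma} J. Ma, {\it Urysohn $1$-width for $4$ and $5$ manifolds with positive biRicci curvature}, arXiv:2402.18141.

\bibitem{Maggi} F. Maggi, {\it Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Manning} J. F. Manning, {\it Geometry of pseudocharacters}, Geom. Topol. {\bf 9} (2005), 1147--1185.

\bibitem{MT} R. J. McCann and P. M. Topping, {\it Ricci flow, entropy and optimal transportation}, Amer. J. Math. {\bf 132} (2010), 711--730.

\bibitem{OpenAI} OpenAI, {\it Positive scalar curvature and uniform codimension-two width}, preprint (2026), github.com/openai/math.

\bibitem{SY96} Y. Shen and R. Ye, {\it On stable minimal surfaces in manifolds of positive bi-Ricci curvatures}, Duke Math. J. {\bf 85} (1996), 109--116.

\bibitem{SY97} Y. Shen and R. Ye, {\it On the geometry and topology of manifolds of positive bi-Ricci curvature}, arXiv:dg-ga/9708014.

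\bibitem{Simon} L. Simon, {\it Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Xu} K. Xu, {\it Dimension constraints in some problems involving intermediate curvature}, arXiv:2301.02730.

\bibitem{Zhu} J. Zhu, {\it Sharp volume and systolic inequalities under positive bi-Ricci curvature}, arXiv:2611.35643.

\end{thebibliography}

\end{document}
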